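\documentclass[11pt]{article}

\usepackage[centering,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\Kex}{\mathrm{K}^{\mathrm{ex}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GGm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\calA}{\mathcal{A}}
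\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fs}{F^{\mathrm{s}}}
\newcommand{\Fbar}{\overline{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{\bf Spheres of all dimensions split off the K-theory of the Cremona groups, and so does a Whitehead spectrum}
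\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The stable homology of the Cremona groups over a field~$F$ is the homology of an infinite loop space. We split two large pieces off the corresponding spectrum. One is a Whitehead spectrum that depends only on the absolute Galois group of~$F$. The other consists of all positive suspensions of the classifying spaces of the automorphism groups of curves of genus at least two. As a consequence, we determine the rational stable homology over every field: it is a free graded-commutative algebra on~$\max(|F|,\aleph_0)$ generators in each positive degree. We also show that linear transformations contribute nothing to the higher homotopy groups, and we find exactly what monomial transformations contribute.


\section{Introduction}

For a field~$F$, the Cremona group~$\Cr_n(F)$ consists of the birational transformations of the affine space~$\bbA^n_F$ or, equivalently, of the $F$--automorphisms of the field~$F(x_1,\dots,x_n)$. Letting a transformation fix an additional coordinate gives a sequence
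\begin{equation}\label{eq:sequence}
\Cr_1(F)\longrightarrow\Cr_2(F)\longrightarrow\Cr_3(F)\longrightarrow\dots
\end{equation}
of inclusions, and we write~$\Cr_\infty(F)$ for its union.

Szymik~\cite{Szymik} proved that~\eqref{eq:sequence} is not homologically stable for~$F=\bbC$, and he found an infinite loop space behind the stable homology. The groupoid~$\calR_F$ of rational varieties and birational maps is symmetric monoidal under products. Therefore, it has a K-theory spectrum~$\rmK(\calR_F)$, and
\begin{equation}\label{eq:Szymik}
\rmH_*(\Cr_\infty(F))=\colim_n\rmH_*(\Cr_n(F))\cong\rmH_*(\Omega^\infty_0\rmK(\calR_F)).
\end{equation}
The first of the homotopy groups~$\rmK_i(\calR_F)$ is the abelianisation of~$\Cr_\infty(F)$. Using the motivic invariant of Lin and Shinder~\cite{LS1}, Szymik showed that it is rationally non-zero when~$F$ is infinite. He also constructed morphisms from~$\rmK(F)$ and~$\rmK(\bbZ)$ to~$\rmK(\calR_F)$, left their effect open, and ended with the problem of describing the groups~$\rmK_i(\calR_F)$ through other invariants of~$F$.

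Much is now known about abelian quotients of Cremona groups~\cite{BLZ,BSY,GLU,LS1,LS2}, and He~\cite{He} has partially computed the second homology of the plane Cremona group. Products of stable classes of degree one give stable classes of higher degree. However, such products say nothing about the groups~$\rmK_i(\calR_F)$ for~$i\geqslant2$, which rationally are the \emph{indecomposable} classes. We know of no earlier result on these groups.

Our main theorem exhibits two summands of~$\rmK(\calR_F)$ that are built from familiar invariants of the field. Let~$\Wh(F)$ be the cofibre of the morphism from the K-theory of finite Galois sets to the K-theory of Galois permutation lattices. For separably closed fields, this is the quotient~$\rmK(\bbZ)/\bbS$ of the K-theory of the integers by the sphere spectrum. Theorems~\ref{thm:Galois} and~\ref{thm:curves} give:

\begin{theorem}\label{thm:A}
For every field~$F$, there is a spectrum~$R$ and an equivalence
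\[
\rmK(\calR_F)\;\simeq\;\Wh(F)\;\vee\;\bigvee_Y\bigvee_{n\geqslant1}\Sigma^n\Sigma^\infty_+\rmB\Aut(Y)\;\vee\;R,
\]
where~$Y$ runs through the isomorphism classes of smooth, projective, geometrically connected curves over~$F$ of genus at least two.
\end{theorem}

We do not identify the complement~$R$, so the integral computation remains open. Nevertheless, the splitting is large enough to determine the rational homotopy type.

\begin{theorem}\label{thm:B}
Let~$F$ be any field, and set~$\kappa=\max(|F|,\aleph_0)$. For all~$i\geqslant1$, the group~$\rmK_i(\calR_F)$ has rank~$\kappa$, and it has a free direct summand of that rank. For~$i\geqslant2$, every finite abelian group is a direct summand of it, too. The algebra~$\rmH_*(\Cr_\infty(F);\bbQ)$ is free graded-commutative on~$\kappa$ generators in each positive degree.
\end{theorem}

The two morphisms from classical K-theory turn out to behave in opposite ways. We combine Propositions~\ref{prop:linear} and~\ref{prop:monomial}:

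\begin{theorem}\label{thm:C}
Let~$F$ be any field and~$i\geqslant1$. The homomorphism~$\rmK_i(F)\to\rmK_i(\calR_F)$ given by linear transformations is zero. The kernel of the homomorphism~$\rmK_i(\bbZ)\to\rmK_i(\calR_F)$ given by monomial transformations is exactly the image of the stable stem~$\pi_i\bbS$.
\end{theorem}

Section~\ref{sec:linear} treats linear transformations, where an elementary argument suffices. In Section~\ref{sec:charts}, we model~$\rmK(\calR_F)$ by open immersions and lift the motivic invariant to a morphism of spectra. In Section~\ref{sec:Galois}, we define a Whitehead torsion for birational maps from their action on units, and we realise all torsions on algebraic tori. Section~\ref{sec:curves} produces the indecomposable classes. We construct one Cremona transformation, take its Weil restrictions along several covers of the line, and multiply them \emph{over the line} rather than over~$F$. The resulting class is detected by applying the motivic invariant twice: first to the ambient variety, and then to one of its exceptional divisors. Theorem~\ref{thm:B} is deduced in Section~\ref{sec:stable}.

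Several ingredients are due to others. Counting exceptional divisors by birational type is the idea of Lin and Shinder~\cite{LS1}. It is related to the dimension filtration on Zakharevich's K-theory of varieties~\cite{Zakharevich} and to the actions on sets of divisors in~\cite{CC,GLU}. Galois lattices of units are a classical tool in the birational geometry of tori~\cite{CTS}. That different $G$--sets can span isomorphic lattices is known from the work of Conlon~\cite{Conlon} and Scott~\cite{Scott}, and Prasad~\cite{Prasad} has applied this to number fields and curves. Our simplicial methods come from Waldhausen~\cite{Waldhausen}.

All Cremona groups in this text carry the discrete topology, and~$F$ is arbitrary.


\section{Linear transformations}\label{sec:linear}

We first fix some language. We write~$\Fs\subseteq\Fbar$ for a separable and an algebraic closure of~$F$. A \emph{variety} is an integral, separated $F$--scheme of finite type. A \emph{curve} is smooth, projective, and geometrically connected, and~$g(Y)$ is the genus of a curve~$Y$. Two varieties are \emph{stably birational} if they become birational after multiplying each with a rational variety. Passing to function fields identifies~$\calR=\calR_F$ with the groupoid denoted~$\calR_F^\times$ in~\cite{Szymik}.

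The classifying space~$|\calC|$ of a symmetric monoidal category~$\calC$ is an $\mathrm{E}_\infty$--space, and~$\rmK(\calC)$ is the connective spectrum given by its group completion. We use the following standard facts; see~\cite{Segal,Grayson} and~\cite[\S\S1.3, 1.4, 1.8]{Waldhausen}.
\begin{itemize}
\item[(K1)] The functor~$\rmK$ is left adjoint to~$\Omega^\infty$. It commutes with finite products and with realisations of simplicial objects. Thus, it takes two-sided bar constructions to homotopy pushouts.
\item[(K2)] If~$\calD$ is the groupoid of finite families of objects in a groupoid~$\calG$, under disjoint union, then~$\rmK(\calD)\simeq\Sigma^\infty_+|\calG|$.
\item[(K3)] For an exact category~$\calA$ with groupoid of isomorphisms~$i\calA$, there is a natural morphism from~$\rmK(i\calA)$ to the Quillen--Waldhausen spectrum~$\Kex(\calA)$. It is an equivalence if all exact sequences split.
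\item[(K4)] Let~$S_{q+1}\calA$ be the exact category of filtered objects~$A_0\rightarrowtail\dots\rightarrowtail A_q$. The subobject~$A_0$ and the quotient by it give an equivalence from~$\Kex(S_{q+1}\calA)$ to~$\Kex(\calA)\times\Kex(S_q\calA)$.
\end{itemize}
Simplicial symmetric monoidal categories, and the maps between them, are understood in the pseudo-functorial sense: identities hold up to the canonical coherent isomorphisms. They define simplicial $\mathrm{E}_\infty$--spaces.

Let~$\calV$ be the groupoid of finite-dimensional $F$--vector spaces. The symmetric monoidal functor~$V\mapsto\bbA(V)=\Spec\Sym V$ induces a morphism~$\rmK(F)=\rmK(\calV)\to\rmK(\calR)$.

\begin{proposition}\label{prop:linear}
The homomorphism~$\rmK_i(F)\to\rmK_i(\calR)$ is zero for all~$i\geqslant1$.
\end{proposition}

\begin{proof}
We use the simplest case of the no-name lemma. Let the group~$\GL_r(F)$ act linearly on~$\bbA^r$, and by left multiplication on the rational variety~$\GL_r$. These actions define maps~$x,y\colon\rmB\GL_r(F)\to\Omega^\infty\rmK(\calR)$. The automorphism~$(v,g)\mapsto(g^{-1}v,g)$ of~$\bbA^r\times\GL_r$ carries the diagonal action to the action on the second factor alone. Hence~$x+y\simeq x_0+y$ for a constant map~$x_0$. As the target is group-like, we get~$x\simeq x_0$. It follows that
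\[
\Sigma^\infty\rmB\GL_\infty(F)\simeq\Sigma^\infty\Omega^\infty_0\rmK(F)\longrightarrow\rmK(F)\longrightarrow\rmK(\calR)
\]
is zero on homotopy groups. The first arrow is surjective on~$\pi_i$ for~$i\geqslant1$.
\end{proof}


\section{Charts and divisors}\label{sec:charts}

In this section, we replace birational maps with open immersions and use their missing divisors to map out of~$\rmK(\calR)$.

For an open immersion~$U\to V$ of varieties, let~$\Div(V,U)$ be the finite set of prime divisors of~$V$ that do not meet~$U$. We call them the \emph{divisors of the immersion}. We identify a divisor with its generic point, so that
\begin{equation}\label{eq:additive}
\Div(V,U')=\Div(V,U)\sqcup\Div(U,U')
\end{equation}
for~$U'\subseteq U\subseteq V$. If~$V$ and~$V'$ are geometrically integral, we also have
\begin{equation}\label{eq:Leibniz}
\begin{split}
\Div(V\times V',U\times U')={}&\{D\times V'\mid D\in\Div(V,U)\}\\
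&\sqcup\{V\times D'\mid D'\in\Div(V',U')\}.
\end{split}
\end{equation}

\subsection{A simplicial model}

A \emph{chart} is a variety isomorphic to an open subset of an affine space. Charts and open immersions form a symmetric monoidal category~$\calU$. Let~$w$ be a class of open immersions that contains the isomorphisms and is closed under composition and products. We write~$w\calU_q$ for the category of chains
\[
U_0\longleftarrow U_1\longleftarrow\dots\longleftarrow U_q
\]
in~$\calU$, whose morphisms are the natural transformations with components in~$w$. When~$w$ consists of the isomorphisms only, we write~$\calU_q$.

\begin{lemma}\label{lem:model}
Regarding open immersions as birational maps gives an equivalence
\[
|\rmK(w\calU_\bullet)|\simeq\rmK(\calR).
\]
\end{lemma}

\begin{proof}
Fix a rational variety~$X$. The charts with a birational map to~$X$ form a non-empty preorder, since an open immersion is determined by the underlying birational map. Any two of them have a common open subset, so this preorder is contractible. By Quillen's Theorem~A~\cite{Quillen}, the functor~$\calU\to\calR$ is an equivalence on classifying spaces.

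Now consider the bisimplicial set of $p$--simplices in the nerves of the~$w\calU_q$. For fixed~$p$, it is the nerve of the opposite of the category whose objects are strings of~$p$ morphisms in~$w$ and whose morphisms are all natural transformations. The inclusion of~$\calU$ as the constant strings has an adjoint, given by evaluation at one end. Hence~$|\calU|\simeq|w\calU_\bullet|$; this is Waldhausen's swallowing lemma. All the functors are symmetric monoidal, and~(K1) finishes the proof.
\end{proof}

\subsection{The motivic invariant as a morphism of spectra}

\begin{definition}\label{def:labelling}
A \emph{labelling} consists of a class~$\calC$ of varieties that is closed under stable birational equivalence, a groupoid~$\calG$, a functor~$\lambda$ to~$\calG$ from the groupoid of varieties in~$\calC$ and birational maps, and isomorphisms
\[
\lambda(D\times V)\longrightarrow\lambda(D)
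\]
for~$D$ in~$\calC$ and rational~$V$. These must be natural for birational maps in both variables. The one for~$V=\Spec F$ must be the identity, and the one for~$V\times V'$ must be the composite of those for~$V'$ and~$V$. An open immersion is \emph{negligible} if none of its divisors lies in~$\calC$.
\end{definition}

Given a labelling, let~$\calD$ be the groupoid of finite families of objects in~$\calG$. An open immersion~$j\colon U\to V$ of charts gives an object~$d(j)$ of~$\calD$: the family of the~$\lambda(D)$, indexed by the divisors~$D$ of~$j$ that lie in~$\calC$. By~\eqref{eq:additive}, a commutative square from~$j'$ to~$j$ whose two other sides are negligible induces an isomorphism~$d(j')\cong d(j)$.

\begin{proposition}\label{prop:boundary}
A labelling determines a morphism~$\partial\colon\rmK(\calR)\to\Sigma\Sigma^\infty_+|\calG|$ of spectra with the following properties.
\begin{itemize}
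\item[\upshape(i)] Let~$\calT_\bullet\to\calU_\bullet$ be a map of simplicial symmetric monoidal groupoids such that all chains in its image consist of negligible immersions. Then~$\partial$ is null on~$|\rmK(\calT_\bullet)|$.
\item[\upshape(ii)] Let~$\Phi,\Phi'\colon\calJ\to\calU$ be functors that take all morphisms to negligible immersions, and let~$a,b\colon\Phi\to\Phi'$ be natural transformations. Then there is a morphism~$\sigma\colon\Sigma\Sigma^\infty_+|\calJ|\to\rmK(\calR)$ with
\[
\partial\sigma\simeq\Sigma(d_a-d_b),
\]
where~$d_a,d_b\colon\Sigma^\infty_+|\calJ|\to\rmK(\calD)\simeq\Sigma^\infty_+|\calG|$ are induced by the functors~$y\mapsto d(a_y)$ and~$y\mapsto d(b_y)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let~$w$ be the class of negligible immersions. It is closed under composition and products by~\eqref{eq:additive} and~\eqref{eq:Leibniz}. Sending a chain to the families~$d(U_i\to U_{i-1})$ defines functors~$w\calU_q\to\calD^q$. By~\eqref{eq:additive}, they form a simplicial map to the bar construction of~$\calD$.

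We make these functors symmetric monoidal using~\eqref{eq:Leibniz} and the isomorphisms~$\lambda(D\times V)\cong\lambda(D)$. A divisor of a product of several chains is a divisor of one of them times a product of charts. The axioms of a labelling say that the identification of its label does not depend on the order or the bracketing of those charts, and that it does not change when they are shrunk. This gives associativity, symmetry, and compatibility with the simplicial operators. We define~$\partial$ as the composite
\[
\rmK(\calR)\simeq|\rmK(w\calU_\bullet)|\longrightarrow|\rmK(\calD^\bullet)|\simeq\Sigma\rmK(\calD)\simeq\Sigma\Sigma^\infty_+|\calG|.
\]

In~(i), the map~$\calT_\bullet\to\calD^\bullet$ only takes empty families as values, so it factors through the trivial object.

For~(ii), let~$N_\bullet$ be the simplicial circle with two vertices and two parallel edges~$a$ and~$b$. The data define a simplicial map~$N_\bullet\times\calJ\to w\calU_\bullet$ and hence a morphism~$\Sigma^\infty_+(\rmS^1\times|\calJ|)\to\rmK(\calR)$. Let~$\sigma$ be its restriction to the summand~$\Sigma\Sigma^\infty_+|\calJ|$. Since~$\calD^0$ is trivial, the composite~$\rmS^1\times|\calJ|\to|\calD^\bullet|$ factors through the space~$(\rmS^1_a\vee\rmS^1_b)\wedge|\calJ|_+$ obtained by collapsing the vertices. On its two wedge summands, the map is the suspension of~$y\mapsto d(a_y)$ and of~$y\mapsto d(b_y)$, followed by the inclusion of the $1$--skeleton~$\Sigma|\calD|$. The collapse~$\rmS^1\to\rmS^1_a\vee\rmS^1_b$ has degrees~$(1,-1)$, and the formula follows.
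\end{proof}

\begin{example}
Label every variety with its stable birational type. Then~$\pi_1(\partial)$ is, up to sign, the invariant of Lin and Shinder, with values in the free abelian group on these types.
\end{example}


\section{A summand from Galois theory}\label{sec:Galois}

In this section, we split off the Whitehead spectrum. Let~$\Gamma$ be the Galois group of~$\Fs|F$, and let~$\calE$ be the groupoid of finite continuous $\Gamma$--sets under disjoint union. Let~$\Perm$ be the additive category of $\Gamma$--modules isomorphic to~$\bbZ[I]$ for some~$I$ in~$\calE$, with the split exact structure, and let~$\calP$ be its groupoid of isomorphisms.

\begin{definition}
The \emph{Whitehead spectrum}~$\Wh(F)$ is the cofibre of the morphism $\rmK(\calE)\to\rmK(\calP)$ induced by~$I\mapsto\bbZ[I]$.
\end{definition}

A lattice~$\Lambda$ in~$\calP$ gives a torus and a vector space over~$F$,
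\[
\bbT(\Lambda)=\Spec\big(\Fs[\Lambda]^\Gamma\big)\qquad\text{and}\qquad L\Lambda=(\Fs\otimes\Lambda)^\Gamma.
\]
The inclusion~$\Fs[x_i\mid i\in I]\subseteq\Fs[x_i^{\pm1}\mid i\in I]$ descends to an open immersion
\begin{equation}\label{eq:Cayley}
\bbT(\bbZ[I])\longrightarrow\bbA(L\bbZ[I]),
\end{equation}
which is natural in~$I$ and takes disjoint unions to products. Thus, the tori~$\bbT(\Lambda)$ are charts, and they define a morphism~$t\colon\rmK(\calP)\to\rmK(\calR)$.

\begin{theorem}\label{thm:Galois}
There are morphisms~$\iota\colon\Wh(F)\to\rmK(\calR)$ and~$\tau\colon\rmK(\calR)\to\Wh(F)$ such that~$\tau\iota\simeq\id$ and~$\tau t$ is the canonical projection~$\rmK(\calP)\to\Wh(F)$.
\end{theorem}

The morphism~$\tau$ measures the failure of a birational map to respect the bases that divisors provide for the lattices of units. We begin with these lattices.

\subsection{Units}

For every finite group~$G$ and finite $G$--sets~$I$ and~$J$, Shapiro's lemma gives
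\begin{equation}\label{eq:Ext}
\Ext^1_{\bbZ[G]}(\bbZ[I],\bbZ[J])=\rmH^1(G;\bbZ[I\times J])=0.
\end{equation}
Therefore, all short exact sequences of permutation lattices split.

For a chart~$U$, we set~$\Lambda(U)=\calO(U_{\Fs})^\times/(\Fs)^\times$. For an open immersion~$U\to V$ of charts, let~$I(V,U)$ be the $\Gamma$--set~$\Div(V_{\Fs},U_{\Fs})$.

\begin{lemma}\label{lem:units}
The module~$\Lambda(U)$ lies in~$\Perm$, and~$\Lambda(U)\oplus\Lambda(U')\to\Lambda(U\times U')$ is an isomorphism. Taking divisors of functions gives a split exact sequence
\[
0\longrightarrow\Lambda(V)\longrightarrow\Lambda(U)\longrightarrow\bbZ[I(V,U)]\longrightarrow0.
\]
\end{lemma}

\begin{proof}
The sequence is exact because~$V_{\Fs}$ is normal and has trivial divisor class group. For~$V=\bbA^n$, it gives~$\Lambda(U)\cong\bbZ[I(\bbA^n,U)]$. The statement on products now follows from~\eqref{eq:Leibniz} over~$\Fs$, and the splitting follows from~\eqref{eq:Ext}.
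\end{proof}

\subsection{A proof of Theorem~\ref{thm:Galois}}

\begin{proof}[Proof of Theorem~\ref{thm:Galois}]
We first construct~$\tau$. Consider the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\calU_q\ar[r]\ar[d]&iS_{q+1}\Perm\ar[d]\\
\calE^q\ar[r]&iS_q\Perm.
}}
\end{equation}
The top functor sends a chain to~$\Lambda(U_0)\rightarrowtail\dots\rightarrowtail\Lambda(U_q)$, and the right one divides by the first term. The left functor records the sets~$I(U_{j-1},U_j)$. The bottom one sends~$(I_1,\dots,I_q)$ to the filtered lattice with terms~$\bbZ[I_1\sqcup\dots\sqcup I_j]$. By Lemma~\ref{lem:units}, the functors are symmetric monoidal, and the divisor maps
\[
\Lambda(U_j)/\Lambda(U_i)\cong\bbZ[I(U_i,U_j)]
\]
make the square commute. They also make it simplicial in~$q$, with the bar construction at the lower left and the path object of the $S_\bullet$--construction at the upper right.

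Let~$\mathbf{W}_q$ be the homotopy pullback of
\[
\rmK(\calE^q)\longrightarrow\Kex(S_q\Perm)\longleftarrow\Kex(S_{q+1}\Perm).
\]
The square gives a morphism~$\rmK(\calR)\simeq|\rmK(\calU_\bullet)|\to|\mathbf{W}_\bullet|$.

To identify the target, let~$\overline\calT_q=\calP\times\calE^q$ be the one-sided bar construction, so that~$|\rmK(\overline\calT_\bullet)|=\Wh(F)$. We obtain a second simplicial square if we replace~$\calU_q$ in~\eqref{eq:square} with~$\overline\calT_q$. Its left functor is the projection, and its top functor sends~$(\Lambda,I_1,\dots,I_q)$ to the filtered lattice with terms
\begin{equation}\label{eq:filtration}
\Lambda\oplus\bbZ[I_1]\oplus\dots\oplus\bbZ[I_j],\qquad 0\leqslant j\leqslant q.
\end{equation}
By~(K4), the first term of the filtration and the projection to~$\rmK(\calE^q)$ give an equivalence~$\mathbf{W}_q\simeq\Kex(\Perm)\times\rmK(\calE^q)$. By~(K3), the morphism~$\rmK(\overline\calT_q)\to\mathbf{W}_q$ is then an equivalence for every~$q$. Thus~$\Wh(F)\simeq|\mathbf{W}_\bullet|$, and this defines~$\tau$.

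We now construct~$\iota$. Let~$\calT_q=\calP\times\calE^q\times\calV$ be the two-sided bar construction for the functors~$I\mapsto\bbZ[I]$ and~$I\mapsto L\bbZ[I]$. Its realisation~$P=|\rmK(\calT_\bullet)|$ is the homotopy pushout of~$\rmK(\calP)\leftarrow\rmK(\calE)\to\rmK(\calV)$. Forgetting~$\calV$ gives a map~$\calT_\bullet\to\overline\calT_\bullet$ and a cofibre sequence
\begin{equation}\label{eq:cofibre}
\rmK(\calV)\longrightarrow P\longrightarrow\Wh(F).
\end{equation}
The functor~$L$ and the identity of~$\calV$ define a retraction~$P\to\rmK(\calV)$. Therefore, the sequence splits, and we get a section~$\Wh(F)\to P$.

To an object~$(\Lambda,I_1,\dots,I_q,V)$ of~$\calT_q$, we assign the chain of charts
\begin{equation}\label{eq:chain}
U_j=\bbT(\Lambda)\times\prod_{i\leqslant j}\bbT(\bbZ[I_i])\times\prod_{i>j}\bbA(L\bbZ[I_i])\times\bbA(V),
\end{equation}
with the immersions given by~\eqref{eq:Cayley}. If we omit~$U_0$, then~$\bbT(\bbZ[I_1])$ can be absorbed into~$\bbT(\Lambda)$. If we omit~$U_q$, then~$\bbA(L\bbZ[I_q])$ can be absorbed into~$\bbA(V)$. Omitting an inner term merges two neighbouring sets. Hence we have a simplicial symmetric monoidal functor~$\calT_\bullet\to\calU_\bullet$. It induces a morphism~$\rho\colon P\to\rmK(\calR)$ that restricts to~$t$ on~$\rmK(\calP)$. Let~$\iota$ be the composite of the section with~$\rho$.

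It remains to compute~$\tau\rho$. We have canonical isomorphisms~$\Lambda(\bbT(\Lambda))\cong\Lambda$ and~$\Lambda(\bbA(V))=0$. The geometric divisors of~\eqref{eq:Cayley} are the hyperplanes~$x_i=0$ for~$i\in I$. Consequently, for the chain~\eqref{eq:chain}, the lattice~$\Lambda(U_j)$ is~\eqref{eq:filtration}, the set~$I(U_{j-1},U_j)$ is~$I_j$, and the divisor maps are the evident ones. This says that the restriction of the square~\eqref{eq:square} to~$\calT_\bullet$ is isomorphic to the restriction of the second square along~$\calT_\bullet\to\overline\calT_\bullet$. Therefore~$\tau\rho$ is the projection in~\eqref{eq:cofibre}, and both claims follow.
\end{proof}

\subsection{Monomial transformations}

Restricting~$t$ to lattices with trivial Galois action gives the morphism~$\rmK(\bbZ)\to\rmK(\calR)$ defined by monomial transformations.

\begin{proposition}\label{prop:monomial}
For~$i\geqslant1$, the kernel of~$\rmK_i(\bbZ)\to\rmK_i(\calR)$ is the image of~$\pi_i\bbS$.
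\end{proposition}

\begin{proof}
Forgetting the Galois action defines a morphism~$\Wh(F)\to\rmK(\bbZ)/\bbS$. By Theorem~\ref{thm:Galois}, the composite
\[
\rmK(\bbZ)\longrightarrow\rmK(\calR)\overset{\tau}{\longrightarrow}\Wh(F)\longrightarrow\rmK(\bbZ)/\bbS
\]
is the projection. Hence the kernel lies in the image of~$\pi_i\bbS$. Conversely, the immersions~\eqref{eq:Cayley} show that~$\bbS\to\rmK(\bbZ)\to\rmK(\calR)$ factors through~$\rmK(F)$. It is zero on~$\pi_i$ by Proposition~\ref{prop:linear}.
\end{proof}

In particular, Borel's classes~\cite{Borel} in degrees~$5,9,13,\dots$ survive in the stable homology of the Cremona groups over every field.

\begin{example}
The torsion~$\tau$ detects classes that the motivic invariant misses. Suppose that~$F$ has a cyclic extension~$E$ of degree~$5$, as all finite fields do, and let~$\gamma$ generate its Galois group. The element~$u=\gamma+\gamma^{-1}-1$ is a unit in the integral group ring, with inverse~$\gamma^2+\gamma^{-2}-1$. Therefore,
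\[
x\longmapsto\gamma(x)\gamma^{-1}(x)/x
\]
is an automorphism of the torus~$E^\times$, and it defines an element of~$\Cr_5(F)$. Its motivic invariant is zero, since it is regular on a chart. On the eigenspace of a suitable character of order~$5$, the unit~$u$ has determinant~$2\cos(2\pi/5)-1$, which is not a root of unity. Thus~$u$ has infinite order in~$\rmK_1(\calP)$. As~$\rmK_1(\calE)$ is torsion by~(K2), our transformation has infinite order in the abelianisation of~$\Cr_\infty(F)$.
\end{example}


\section{Summands from curves}\label{sec:curves}

In this section, we prove the following result and complete the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:curves}
Consider the spectrum
\[
M=\bigvee_Y\bigvee_{k\geqslant0}\Sigma\Sigma^\infty_+\rmB(\Aut(Y)\times\bbZ^k),
\]
where~$Y$ runs through the isomorphism classes of curves of genus at least two. There are morphisms~$\sigma\colon M\to\rmK(\calR)$ and~$\partial\colon\rmK(\calR)\to M$ such that~$\partial\sigma$ is an equivalence and~$\partial\iota$ is null.
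\end{theorem}

Before the proof, we explain how to recognise products of curves, describe the divisors of Weil restrictions, and construct the Cremona transformation from which all our classes are derived.

\subsection{Products of curves}

A \emph{factor} of a variety~$D$ is a subfield of~$F(D)$ that is algebraically closed in~$F(D)$ and $F$--isomorphic to the function field of a curve of genus at least two.

\begin{lemma}\label{lem:factors}
If~$V$ is rational, then~$D\times V$ and~$D$ have the same factors. The factors of a product~$C_1\times\dots\times C_r$ of curves are the subfields~$F(C_i)$ with~$g(C_i)\geqslant2$.
\end{lemma}

\begin{proof}
Let~$Y$ be a curve of genus at least two. Every rational map~$V_{F(D)}\dashrightarrow Y_{F(D)}$ is constant, so every embedding of~$F(Y)$ into~$F(D\times V)$ lands in~$F(D)$. As~$F(D)$ is algebraically closed in~$F(D\times V)$, the first claim follows.

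Let~$f\colon C_1\times\dots\times C_r\dashrightarrow Y$ be dominant. Over~$\Fbar$, we embed~$Y$ into its Jacobian. Then~$f$ is a morphism of the form~$f_1(c_1)+\dots+f_r(c_r)$; see~\cite[\S\S2--3]{Milne}. Suppose that two summands, say~$f_1$ and~$f_2$, are non-constant. Then~$Y$ is a translate of~$f_1(C_1)$ and is invariant under the infinitely many translations by~$f_2(c)-f_2(c')$. This contradicts the finiteness of~$\Aut(Y_{\Fbar})$. Hence~$f$ depends on only one coordinate, and~$F(Y)$ lies in some~$F(C_i)$. Finally, each~$F(C_i)$ is algebraically closed in the function field of the product, because the other curves are geometrically integral.
\end{proof}

Thus, the stable birational type of a product of curves determines those among them that have genus at least two, with multiplicities. We will use this over~$F$ and over~$\Fbar$.

\subsection{Weil restriction}

Let~$S$ be a variety, let~$W\to S$ be finite \'etale of degree~$d$, and let~$V$ be a chart of dimension~$m$. We write~$V^{W/S}$ for the Weil restriction of~$W\times V$ to~$S$; see~\cite[\S7.6]{BLR}. Its points over~$S'\to S$ are the morphisms~$W\times_SS'\to V$. \'Etale-locally on~$S$, it is~$S\times V^d$. For~$V=\bbA^m$, it is a vector bundle of rank~$dm$, and in general it is a fibrewise dense open subset of such a bundle. If~$S$ is open in~$\bbA^1$, then all vector bundles on~$S$ are trivial, and~$V^{W/S}$ is a chart.

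\begin{lemma}\label{lem:Weil}
Let~$U\to V$ be an open immersion of charts, and assume that the connected components of~$W$ are geometrically integral. Then the divisors of~$U^{W/S}\to V^{W/S}$ correspond bijectively to the pairs~$(W',D)$ of a component~$W'$ of~$W$ and a divisor~$D$ of~$U\to V$. The divisor for~$(W',D)$ is birational over~$S$ to
\[
W'\times D\times\bbA^{(d-1)m}.
\]
Its projection to~$W'$ sends a map~$W_s\to V$ to the unique point whose image lies outside~$U$.
\end{lemma}

\begin{proof}
Let~$Z$ be the reduced complement of~$U$ in~$V$, and let~$\widetilde W\to W$ be the complement of the diagonal in~$W\times_SW$. The scheme
\[
N=Z\times U^{\widetilde W/W}
\]
parametrises a point~$w$ in a fibre~$W_s$ together with a map~$W_s\to V$ that sends~$w$ into~$Z$ and the other points into~$U$. \'Etale-locally on~$S$, the forgetful morphism~$N\to V^{W/S}$ is the inclusion of the disjoint union of the~$S\times U^{i-1}\times Z\times U^{d-i}$ into~$S\times V^d$. Therefore, it is an immersion, and its image is the complement of~$U^{W/S}$ up to a subset of codimension at least two in~$V^{W/S}$. As~$U^{\widetilde W/W}$ is dense and open in a vector bundle of rank~$(d-1)m$ over~$W$, the components of~$N$ of codimension one in~$V^{W/S}$ are as stated.
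\end{proof}

\subsection{A Cremona transformation that changes a curve}

\begin{lemma}\label{lem:lattices}
For the group~$H=\rmS_3\times(\bbZ/2)^2$, there are finite $H$--sets~$I$ and~$J$ with~$\bbZ[I]\cong\bbZ[J]$ such that~$I$ has exactly one free orbit and~$J$ has none.
\end{lemma}

\begin{proof}
Let~$I_1$ be the union of a free $\rmS_3$--orbit and two fixed points. Let~$J_1$ be the union of one orbit of size~$2$ and two orbits of size~$3$. We claim that~$A[I_1]\cong A[J_1]$ for~$A=\bbZ[1/3]$. Let~$e$ be the central idempotent that averages over the subgroup of order~$3$. The $e$--part of either module is the sum of the permutation module of rank~$2$ and two trivial modules. The $(1-e)$--part of~$A[J_1]$ is~$A[\omega]^2$, where~$\omega$ is a primitive cube root of unity. The $(1-e)$--part of~$A[I_1]$ is the twisted group ring of the \'etale quadratic extension~$A[\omega]|A$. This ring is~$\End_A(A[\omega])$, which is also~$A[\omega]^2$ as a left module. This proves the claim. Clearing denominators, we get an injection~$\bbZ[I_1]\to\bbZ[J_1]$ whose cokernel is a finite $3$--group.

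For the group~$(\bbZ/2)^2$, let~$I_2$ be the union of a free orbit and two fixed points, and let~$J_2$ be the union of the three different orbits of size~$2$. Over~$\bbZ[1/2]$, both permutation modules are sums of three trivial characters and one copy of each non-trivial character. Hence there is an injection~$\bbZ[I_2]\to\bbZ[J_2]$ whose cokernel is a finite $2$--group.

The two cokernels have coprime orders, so the tensor product of these two-term complexes is acyclic. It is a short exact sequence
\[
0\longrightarrow\bbZ[I_1\times I_2]\longrightarrow\bbZ[I_1\times J_2]\oplus\bbZ[J_1\times I_2]\longrightarrow\bbZ[J_1\times J_2]\longrightarrow0
\]
of $H$--modules, and it splits by~\eqref{eq:Ext}. We take~$I=(I_1\times I_2)\sqcup(J_1\times J_2)$ and~$J=(I_1\times J_2)\sqcup(J_1\times I_2)$.
\end{proof}

\begin{proposition}\label{prop:seed}
There are curves~$C$ of arbitrarily large genus for which we can find two open immersions~$a,b\colon T\to X$ of charts with the following property. One divisor of~$a$ is stably birational to~$C$. All other divisors of~$a$, and all divisors of~$b$, are stably birational to curves of smaller genus.
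\end{proposition}

\begin{proof}
We first construct an $H$--cover of the line over the prime field~$F_0$. The transformations~$x\mapsto1-x$ and~$x\mapsto1/x$ generate a copy of~$\rmS_3$ in~$\PGL_2(F_0)$. Its fixed field in~$F_0(x)$ has the form~$F_0(z)$. Choose distinct monic irreducible polynomials~$p_1,p_2\in F_0[z]$ of large degree, at whose zeros this extension is unramified. Adjoin elements~$y_1$ and~$y_2$ with~$y_i^2=p_i$, or with~$y_i^2+y_i=1/p_i$ in characteristic two.

Over~$\overline{F}_0$, each of the three associated quadratic extensions ramifies at a zero of~$p_1p_2$. Hence none of them is contained in~$\overline{F}_0(x)$. It follows that~$F_0(x,y_1,y_2)|F_0(z)$ is Galois with group~$H$, and remains so over~$\overline{F}_0$. As~$F_0$ is perfect, this gives a curve over~$F_0$. Let~$C$ be its base change to~$F$. Its genus grows with the degree of~$p_1$, and we may assume~$g(C)\geqslant2$. By Riemann--Hurwitz, the curves~$C/H'$ for non-trivial subgroups~$H'\leqslant H$ have smaller genus.

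Choose a non-empty open~$S\subseteq\bbA^1$ over which~$C\to\bbP^1$ is an \'etale $H$--torsor. The sets from Lemma~\ref{lem:lattices} give associated \'etale covers~$W_I$ and~$W_J$ of~$S$, both of degree~$96$. Their components are open in the curves~$C/H'$, one for each orbit~$H/H'$. The $S$--tori~$\GGm^{W_I/S}$ and~$\GGm^{W_J/S}$ have character lattices~$\bbZ[I]$ and~$\bbZ[J]$, so they are isomorphic to one and the same chart~$T$. They are open in the vector bundles~$(\bbA^1)^{W_I/S}$ and~$(\bbA^1)^{W_J/S}$, which are both isomorphic to~$X=S\times\bbA^{96}$. This defines~$a$ and~$b$. By Lemma~\ref{lem:Weil}, their divisors are birational to the~$(C/H')\times\bbA^{95}$, one for each orbit in~$I$ and in~$J$, respectively.
\end{proof}

We call these data a \emph{seed}. They describe an element~$ba^{-1}$ of~$\Cr_{97}(F)$.

\subsection{The labelling}\label{sec:labelling}

The summands of~$M$ are indexed by pairs~$\alpha=(Y,k)$. For each~$\alpha$, choose a seed whose curve~$C_\alpha$ satisfies~$g(C_\alpha)>g(Y)$. We arrange that, for fixed~$Y$, the genus of~$C_{(Y,k)}$ increases strictly with~$k$. A variety has \emph{type~$\alpha$} if it is stably birational to~$Y\times C_\alpha$. Such a variety is geometrically integral and, by Lemma~\ref{lem:factors}, it has only one type. The \emph{weight} of~$\alpha$ is the integer~$g(Y)+g(C_\alpha)$. Let~$\calC$ be the class of varieties that have a type.

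We now fix~$\alpha=(Y,k)$ and write~$C=C_\alpha$ and~$G=\Aut(Y)$, a finite group. The fixed field~$F(Y)^G$ is separable over~$F$, so it contains an element~$s$ such that~$F(Y)|F(s)$ is finite and separable. Choose a non-empty open~$B\subseteq\GGm$, with coordinate~$s$, over which~$s\colon Y\to\bbP^1$ is \'etale. Let~$W_0\subseteq Y$ be its preimage. The group~$G$ acts on~$W_0$ over~$B$.

Next, choose primes~$\ell_1,\dots,\ell_k$ that are invertible in~$F$ and do not divide the degree of~$W_0\to B$. Let~$W_j\to B$ be the \'etale cover~$w^{\ell_j}=s$. The variety~$W_j$ is rational. Since the degrees are coprime, the scheme~$W_0\times_BW_j$ is geometrically integral. Let~$Y_j$ be its smooth projective model over~$\Fbar$. We have~$2g(Y_j)-2\geqslant\ell_j(2g(Y)-2)$, so we can choose the primes one after the other to achieve
\begin{equation}\label{eq:genera}
g(Y)<g(C)<g(Y_1)<\dots<g(Y_k).
\end{equation}

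For an open immersion~$U\to V$ of varieties, let~$n_j(V,U)$ be the number of its divisors~$E$ that are geometrically integral and for which~$E_{\Fbar}$ is stably birational to
\begin{equation}\label{eq:second}
Y_j\times C_{\Fbar}\times C_{\Fbar}.
\end{equation}
The following observation is what allows us to define a morphism of spectra.

\begin{lemma}\label{lem:product}
If~$D$ has type~$\alpha$ and~$E$ is any variety, then~$D\times E$ is not of the kind counted by~$n_j$.
\end{lemma}

\begin{proof}
Otherwise,~$E$ would be geometrically integral. Then~$\Fbar(D)$ would be algebraically closed in~$\Fbar(D\times E)$, and~$(D\times E)_{\Fbar}$ would have a factor of genus~$g(Y)$. By Lemma~\ref{lem:factors} and~\eqref{eq:genera}, all factors of~\eqref{eq:second} have larger genus.
\end{proof}

Let~$D$ have type~$\alpha$. We attach~$k+1$ torsors to it.

The first one is the set~$\lambda_0(D)$ of $F$--embeddings~$F(Y)\to F(D)$ whose image is a factor. By Lemma~\ref{lem:factors} and~\eqref{eq:genera}, there is exactly one possible image. Hence~$\lambda_0(D)$ is a $G$--torsor, and~$\lambda_0(D\times V)=\lambda_0(D)$ for rational~$V$.

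A \emph{model} of~$D$ is a variety with a birational map to~$D$. For~$1\leqslant j\leqslant k$, let~$\lambda_j(D)$ be the set of integer-valued functions~$\delta$ on the isomorphism classes of models such that
\[
\delta(D')-\delta(D'')=n_j(D',D'')
\]
for all open immersions~$D''\to D'$ of models. Any two models have a common open subset, and~$n_j$ is additive by~\eqref{eq:additive}. Therefore~$\lambda_j(D)$ is a $\bbZ$--torsor, and it is functorial for birational maps. (It is an analogue of Kapranov's dimension theories~\cite{Kapranov}.) For rational~$V$, we define
\[
\lambda_j(D\times V)\longrightarrow\lambda_j(D),\qquad\delta\longmapsto\big(D'\mapsto\delta(D'\times V')\big),
\]
where~$V'$ is any model of~$V$. By~\eqref{eq:Leibniz}, the function on the right lies in~$\lambda_j(D)$. By~\eqref{eq:Leibniz} and Lemma~\ref{lem:product}, it does not change when~$V'$ is shrunk, so it is independent of~$V'$. This independence gives naturality in~$V$. The other conditions in Definition~\ref{def:labelling} are immediate from the formula.

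Let~$\calG_\alpha$ be the groupoid of $(G\times\bbZ^k)$--torsors, and let~$\calG$ be the disjoint union of the~$\calG_\alpha$. We have defined a labelling~$\lambda=\lambda_0\times\dots\times\lambda_k$ on~$\calC$ with values in~$\calG$. Proposition~\ref{prop:boundary} turns it into a morphism
\[
\partial\colon\rmK(\calR)\longrightarrow\Sigma\Sigma^\infty_+|\calG|=M.
\]

\subsection{A proof of Theorem~\ref{thm:curves}}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The divisors in the chains~\eqref{eq:chain} have rational geometric components, so they do not lie in~$\calC$. By Proposition~\ref{prop:boundary}(i), the morphism~$\partial\iota$ is null.

To define~$\sigma$ on the summand for~$\alpha=(Y,k)$, we keep the notation of Section~\ref{sec:labelling}. Let~$\calZ$ be the category with two objects and two parallel arrows, so that~$|\calZ|$ is a circle. The seed~$a,b\colon T\to X$ is a functor~$\varphi\colon\calZ\to\calU$. Regard~$G$ as a category with one object, and set~$\calJ=G\times\calZ^k$. For an object~$y=(z_1,\dots,z_k)$, we define
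\begin{gather*}
\Psi(y)=\varphi(z_1)^{W_1/B}\times_B\dots\times_B\varphi(z_k)^{W_k/B},\\
\Phi(y)=T^{W_0/B}\times_B\Psi(y),\qquad\Phi'(y)=X^{W_0/B}\times_B\Psi(y),
\end{gather*}
with~$\Psi=B$ if~$k=0$. These are open in vector bundles over~$B$, so they are charts. Letting~$G$ act through~$W_0$, we get functors~$\Phi,\Phi'\colon\calJ\to\calU$. The seed, applied in the first factor, gives natural transformations~$a,b\colon\Phi\to\Phi'$.

\smallskip\noindent\emph{Step 1: the morphisms in~$\calJ$ are negligible.}
Each of them is a composite of an automorphism and of arrows that change a single~$z_j$. For such an arrow, we apply Lemma~\ref{lem:Weil}, taking for~$S$ the fibre product of the other factors and~$W=W_j\times_BS$. The variety~$W$ is rational, because~$W_j$ is rational and~$S$ is open in a vector bundle over~$B$. Hence each divisor is stably birational to a divisor of the seed, and so to a single curve. It has at most one factor and does not lie in~$\calC$.

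Proposition~\ref{prop:boundary}(ii) now provides a morphism
\[
\sigma_\alpha\colon\Sigma\Sigma^\infty_+\rmB(G\times\bbZ^k)\simeq\Sigma\Sigma^\infty_+|\calJ|\longrightarrow\rmK(\calR)
\]
with~$\partial\sigma_\alpha\simeq\Sigma(d_a-d_b)$. Together, these morphisms define~$\sigma$.

\smallskip\noindent\emph{Step 2: the divisors of~$a_y$ and~$b_y$.}
By Lemma~\ref{lem:Weil}, they are stably birational to the products of~$Y$ with the divisors of the seed. Thus~$a_y$ has one divisor~$D_y$ of type~$\alpha$. All other divisors of~$a_y$ and~$b_y$ are stably birational to products~$Y\times C'$ with~$g(C')<g(C)$. If one of them has a type, then that type has smaller weight than~$\alpha$, by Lemma~\ref{lem:factors}. Consequently, the morphism~$\partial\sigma_\alpha$ is the sum of a morphism into the summands of smaller weight and the morphism induced by the functor
\begin{equation}\label{eq:top}
\calJ\longrightarrow\calG_\alpha,\qquad y\longmapsto\lambda(D_y).
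\end{equation}

\smallskip\noindent\emph{Step 3: the functor~\eqref{eq:top} is an equivalence on classifying spaces.}
Both spaces are aspherical with fundamental group~$G\times\bbZ^k$, so we need to compute the induced endomorphism of this group.

Let~$E$ be the divisor of the seed that is stably birational to~$C$, and let~$D_0\subseteq X^{W_0/B}$ be the corresponding divisor from Lemma~\ref{lem:Weil}. Then~$D_0$ is birational over~$B$ to~$W_0\times E\times\bbA^r$ for some~$r$, and
\[
D_y=D_0\times_B\Psi(y).
\]
The morphisms in~$\calJ$ induce open immersions between the~$D_y$. The projections~$D_y\dashrightarrow W_0\subseteq Y$ are $G$--equivariant, and they commute with the morphisms in~$\calZ^k$. Hence the holonomy of~$\lambda_0$ is an isomorphism on~$G$ and trivial on~$\bbZ^k$.

The holonomy of~$\lambda_j$ for~$j\geqslant1$ is trivial on the finite group~$G$. The $i$--th generator of~$\bbZ^k$ is represented by the two open immersions~$D_y\to D_{y'}$ that change~$z_i$ via~$a$ and via~$b$. By the definition of~$\lambda_j$, its holonomy is, up to sign, the difference of the numbers~$n_j$ for these two immersions.

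To find their divisors, we apply Lemma~\ref{lem:Weil} once more. This time,~$S$ is the fibre product of~$D_0$ with the factors of~$\Psi(y)$ other than the $i$--th, and~$W=W_i\times_BS$. This scheme is finite \'etale over the variety~$S$, and generically it is the product of~$(W_0\times_BW_i)\times E$ with an affine space. Hence it is geometrically integral. The lemma shows that the divisors in question are geometrically integral and, over~$\Fbar$, stably birational to
\[
Y_i\times C_{\Fbar}\times E'_{\Fbar},
\]
where~$E'$ runs through the divisors of~$a$ and of~$b$, respectively. By Lemma~\ref{lem:factors} and~\eqref{eq:genera}, such a variety is stably birational to~\eqref{eq:second} if and only if~$i=j$ and~$E'$ is the divisor~$E$ of~$a$. Therefore, the holonomy of~$\lambda_j$ on the $i$--th generator is~$\pm1$ for~$i=j$ and zero otherwise. The endomorphism of~$G\times\bbZ^k$ is an automorphism.

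\smallskip\noindent\emph{Step 4: conclusion.}
Filter~$M$ by the wedges of the summands of weight at most~$m$. By Steps~2 and~3, the morphism~$\partial\sigma$ preserves this filtration and is an equivalence on its quotients. By induction on~$m$ and passage to the colimit, it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorems~\ref{thm:Galois} and~\ref{thm:curves}, the composite
\[
\Wh(F)\vee M\xrightarrow{\ (\iota,\sigma)\ }\rmK(\calR)\xrightarrow{\ (\tau,\partial)\ }\Wh(F)\vee M
\]
is triangular with equivalences on the diagonal. Hence~$\Wh(F)\vee M$ is a wedge summand of~$\rmK(\calR)$. The top cell of the torus~$\rmB\bbZ^k$ splits off stably, so~$\Sigma^{k+1}\Sigma^\infty_+\rmB\Aut(Y)$ is a wedge summand of~$\Sigma\Sigma^\infty_+\rmB(\Aut(Y)\times\bbZ^k)$.
\end{proof}


\section{Stable homology}\label{sec:stable}

We now draw the consequences for the homotopy groups and the stable homology.

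\begin{proof}[Proof of Theorem~\ref{thm:B}]
There are at least~$\kappa$ isomorphism classes of curves of genus at least two. If~$F$ is countable, this holds because their genera are unbounded. If~$F$ is uncountable, we fix distinct~$c_1,\dots,c_5\in F$, let a sixth element~$c_6$ vary, and consider the hyperelliptic curves
\[
y^2=\prod_{i=1}^6(x-c_i)\qquad\text{or, in characteristic two,}\qquad y^2+y=\sum_{i=1}^6\frac1{x-c_i}.
\]
Such a curve determines its six branch points up to a projective transformation. Therefore, each isomorphism class occurs for only finitely many~$c_6$.

The sphere spectrum is a summand of each~$\Sigma^\infty_+\rmB\Aut(Y)$. By Theorem~\ref{thm:A}, a wedge of~$\kappa$ copies of~$\Sigma^i\bbS$ splits off~$\rmK(\calR)$ for every~$i\geqslant1$. This gives the free summand of rank~$\kappa$ in~$\rmK_i(\calR)$.

By~\eqref{eq:Szymik} and the Milnor--Moore theorem~\cite{MM}, the Pontryagin algebra~$\rmH_*(\Cr_\infty(F);\bbQ)$ is the free graded-commutative algebra on the vector spaces~$\rmK_i(\calR)\otimes\bbQ$ for~$i\geqslant1$. The group~$\Cr_\infty(F)$ has cardinality~$\kappa$, so its rational homology has dimension at most~$\kappa$. Hence each of these vector spaces has dimension exactly~$\kappa$.

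Finally, every finite group~$G$ is the automorphism group of a curve over~$F$ of arbitrarily large genus~\cite[Thm.~1.1]{Bragg}. Thus~$\Sigma^n\Sigma^\infty_+\rmB G$ splits off~$\rmK(\calR)$ for all~$n\geqslant1$. If~$G$ is abelian and~$n=i-1$, then~$\pi_i$ of this spectrum has~$\pi_1\Sigma^\infty\rmB G=G$ as a direct summand.
\end{proof}

As an abstract algebra, the rational stable homology therefore depends only on the cardinality of the field. The summand~$\Wh(F)$ shows that its natural structure is arithmetic.

\begin{remark}
For~$i\geqslant2$, we have
\[
\pi_i\Wh(F)\otimes\bbQ\;\cong\;\colim_G\rmK_i(\bbQ[G])\otimes\bbQ,
\]
where~$G$ runs through the finite Galois groups over~$F$, and the colimit is formed along inflation. Indeed, the higher K-groups of~$\calE$ are torsion by~(K2). The permutation lattices of~$G$ are cofinal among the projective modules over the ring~$\End_G(\bigoplus_{G'\leqslant G}\bbZ[G/G'])$, which is an order in an algebra Morita equivalent to~$\bbQ[G]$. An order and its semisimple algebra have the same rational K-groups in degrees at least two~\cite[Ch.~7]{Kuku}. For a finite field~$F$, the higher rational K-theory of every cyclotomic field thus appears in that of the Cremona groupoid.
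\end{remark}

The splitting also limits the form that a complete description can take.

\begin{proposition}
For no field~$F$ is~$\rmK(\calR_F)$ a module over~$\rmK(\bbZ)$. In particular, it is not equivalent to the K-theory spectrum of any ring or exact category.
\end{proposition}

\begin{proof}
By Mitchell's theorem~\cite{Mitchell}, the Morava K-theories of height at least two vanish on~$\rmK(\bbZ)$, and hence on all its modules. They do not vanish on~$\rmK(\calR_F)$, which has a sphere as a retract.
\end{proof}


\end{document}
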